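# Short proofs of the Kim–Ramanan large deviation theorems for the Stiefel manifold and random projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Ramanan proved three theorems on random orthonormal $k$-frames in $\mathbb R^n$: a large deviation principle (LDP) for the empirical measure of the rows, a quenched LDP for projections onto the frame, and a variational formula relating the annealed and quenched rate functions. They derive the last two using the first. We give short proofs of all three, none of which uses the other two theorems. The first follows from Sanov's upper bound for a Gaussian of large variance and the law of large numbers. The variational formula follows from the chain rule for relative entropy and one Gaussian computation, and it holds without three of the five original hypotheses.

## 1. The theorems

Fix $k\ge1$ and let $n>k$. All LDPs have speed $n$. We write $f^*$ for the Legendre transform, $H(\cdot|\cdot)$ for relative entropy, and $\gamma=N(0,I)$ for the standard Gaussian law on $\mathbb R^k$. The space $\mathcal P_q$ consists of the laws on $\mathbb R^k$ with finite $q$-th moment. It carries the $q$-Wasserstein topology: weak convergence together with convergence of $q$-th moments.

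Let $A_n$ be Haar distributed on $\mathbb V_{n,k}=\{v\in\mathbb R^{n\times k}:v^\top v=I\}$. For a matrix $z$ with rows $z_1,\dots,z_n\in\mathbb R^k$, put $L(z)=\frac1n\sum_i\delta_{z_i}$, and let $L_n=L(\sqrt n A_n)$. Define
$$
D_\nu=I-\int yy^\top\nu(dy),\qquad K=\{\nu\in\mathcal P_2: D_\nu\succeq0\},
$$
$$
\mathbb H(\nu)=H(\nu|\gamma)+\tfrac12\operatorname{tr}D_\nu\quad(\nu\in K),\qquad \mathbb H(\nu)=\infty\quad(\nu\notin K).
$$
Call $\nu$ *isotropic* if $D_\nu=0$. The measure $L(\sqrt n\,v)$ is isotropic for every $v\in\mathbb V_{n,k}$.

**Theorem 1** ([KR, Theorem 2.8]). *For every $q\in(0,2)$, the sequence $L_n$ satisfies the LDP in $\mathcal P_q$ with the strictly convex good rate function $\mathbb H$.*

The vectors to be projected are independent of $A_n$ and satisfy
$$
X^{(n)}\overset{d}{=}\rho\Big(\frac1n\sum_{i=1}^n r(\xi_i)\Big)\,\xi^{(n)},\qquad \xi^{(n)}=(\xi_1,\dots,\xi_n). \tag{1}
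$$
Here the $\xi_i$ are i.i.d. with law $\mu$, the function $r:\mathbb R\to\mathbb R_+$ is Borel, and $\rho:\mathbb R_+\to[0,\infty)$ is continuous. One may read $\mathbb R_+$ throughout as either $[0,\infty)$ or $(0,\infty)$. The second reading covers $\ell_p^n$ spheres, where $\rho(\tau)=\tau^{-1/p}$ and $r(w)=|w|^p$ for $w\neq0$. Let
$$
\Lambda(s,b)=\log \mathbb E\,e^{s\xi_1+br(\xi_1)},\qquad \bar\Lambda(s,b)=\log \mathbb E\,e^{s\xi_1^2+br(\xi_1)}.
$$
We use two conditions.

* **(G)** For some $T\le\infty$, the function $\Lambda$ is finite exactly on $\mathbb R\times(-\infty,T)$. For some $q>0$, it satisfies $\Lambda(s,b)\le C_b(1+|s|^q)$ there.
* **(M)** $\bar\Lambda$ is finite in a neighbourhood of the origin.

Under either condition $\xi_1$ and $r(\xi_1)$ are integrable, and Jensen's inequality gives
$$
\Lambda(s,b)\ge s\,\mathbb E\xi_1+b\,\mathbb Er(\xi_1). \tag{2}
$$
For $\nu\in K$ we may therefore define
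$$
\Psi_\nu(t,b)=\int\Lambda(\langle t,y\rangle,b)\,\nu(dy),\qquad
J^{\rm qu}_\nu(x)=\inf\{\Psi_\nu^*(u,\tau): u\in\mathbb R^k,\ \tau\in\mathbb R_+,\ \rho(\tau)u=x\}.
$$

**Theorem 2** ([KR, Theorem 2.4]). *Assume (G), with exponent $q$.*

*(a) If $v_n\in\mathbb V_{n,k}$ and $L(\sqrt n\,v_n)\to\nu$ in $\mathcal P_q$, then $n^{-1/2}v_n^\top X^{(n)}$ satisfies the LDP with good rate function $J^{\rm qu}_\nu$.*

*(b) Whatever the joint law of the Haar frames $(A_n)_n$, almost every realization satisfies the hypothesis, and hence the conclusion, of (a) with $\nu=\gamma$.*

*(c) Suppose $\Lambda$ is even in $s$, and let $U$ be an independent uniform variable on $[0,1]$. Then (a) and (b) also hold with $U^{1/n}X^{(n)}$ in place of $X^{(n)}$.*

For $a\in\mathbb R^k$ put $\ell(a)=-\frac12\log(1-|a|^2)$ if $|a|<1$, and $\ell(a)=\infty$ otherwise. Let
$$
J^{\rm an}(x)=\inf\{\bar\Lambda^*(m,\tau)+\ell(a): m\ge0,\ \tau\in\mathbb R_+,\ a\in\mathbb R^k,\ \rho(\tau)\sqrt m\,a=x\}. \tag{3}
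$$
For $x\ne0$ this is the formula of [KR], with $c=|a|$. At the origin (3) gives $0$, and the formula in [KR] has to be read with that value.

**Theorem 3** ([KR, Theorems 2.6 and 2.7], under fewer hypotheses). *Assume (M). Then $n^{-1/2}A_n^\top X^{(n)}$ satisfies the LDP with good rate function $J^{\rm an}$, and*
$$
J^{\rm an}(x)=\inf_{\nu}\{J^{\rm qu}_\nu(x)+\mathbb H(\nu)\},\qquad x\in\mathbb R^k. \tag{4}
$$
*Laws outside $K$ contribute $+\infty$. The infimum is unchanged if it is restricted to isotropic $\nu$.*

## 2. Earlier proofs and what is new

For $k=1$, Theorem 1 is due to Ben Arous, Dembo and Guionnet [BDG, Theorem 6.6]. It was extended to $\ell_p$ spheres and Wasserstein topologies in [KR18], using the infinite-dimensional Cramér theorem. The case $k=1$ of Theorems 2 and 3, for $\ell_p$ balls and product measures, is due to Gantert, Kim and Ramanan [GKR]. The annealed LDP for general $k$ is due to Kim, Liao and Ramanan [KLR]. The remaining statements for general $k$ are due to Kim and Ramanan [KR]. Our numbering and comments refer to the May 2021 arXiv version of [KR].

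Later work treats growing $k$ [LRX], the Stiefel matrices themselves [KP], and the entries of blocks of Haar matrices [Tu]. I know of no earlier proof of Theorem 1 or of (4) for general $k$ other than that of [KR].

The simplifications are as follows.

**Theorem 1.** The proofs in [KR18] and [KR] first establish a joint LDP for an empirical measure and its second moments, and then contract it. In [KR] this requires an approximate contraction principle, the Bartlett decomposition, a recursive Cholesky map and an optimization over matrices. We need none of these steps, and no joint LDP. The polar part of a Gaussian matrix has the same law for every variance, so we apply Sanov's upper bound and let the variance tend to infinity.

**Theorem 2.** In [KR], part (b) is deduced from Theorem 1, an argument that applies only when $q<2$. We replace it by a fourth-moment bound valid for every $q$. This is Cantelli's classical argument; compare the case $k=1$ in [GKR]. Parts (a) and (c) follow the argument of [KR], and I claim no new idea for them.

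**Theorem 3.** The proof of (4) in [KR] uses Theorem 1, sub-independence of the coordinates of the sphere, Varadhan's lemma twice, Sion's minimax theorem, and convexity of an auxiliary rate function. We use none of these. Formula (4) comes from the exact entropy identities (8) and (9) below.

The hypotheses are also weaker. Assumption 2.1 of [KR] has five parts, of which (i), (ii) and (iv) are our (1), (G) and (M). Part (iii), on the smoothness of $\Psi_\nu$, and part (v), that $q<2$, are never assumed here. Formula (4), proved in [KR] under all five parts, needs only (i) and (iv). In particular, it holds for every sub-Gaussian product measure.

## 3. Standard tools

We use the following textbook results; see [DZ] and, for the last, [Ro, Theorem 12.2].

* **Sanov's upper bound.** Let $\beta^n$ be the law of a matrix $z$ with i.i.d. rows of law $\beta$. For weakly closed $F$, we have $\limsup\frac1n\log\beta^n(L(z)\in F)\le-\inf_FH(\cdot|\beta)$. The function $H(\cdot|\beta)$ has weakly compact level sets, is convex, and is strictly convex where finite.
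* **Gärtner–Ellis.** Suppose $\frac1n\log\mathbb Ee^{n\langle\theta,R_n\rangle}\to\Psi(\theta)$ for all $\theta\in\mathbb R^d$. Suppose also that $\Psi$ is finite near $0$, lower semicontinuous, and differentiable in the interior of its domain, with $|\nabla\Psi|\to\infty$ at the boundary. Then $R_n$ satisfies the LDP with good rate function $\Psi^*$. For means of i.i.d. vectors, finiteness near $0$ suffices (**Cramér**).
* **Products and contraction.** For independent sequences, good rate functions add. A continuous map $g$ carries an LDP with good rate function $J$ to one with good rate function $x\mapsto\inf_{g^{-1}(x)}J$.
* **Fenchel–Moreau.** If $\mathcal E:\mathbb R^d\to[0,\infty]$ is convex, then $\mathcal E^{**}$ is its lower semicontinuous envelope.

For contraction, $g$ need only be defined and continuous on a Borel set that carries the random variables and contains $\{J<\infty\}$. This covers our uses. Indeed, $\Psi_\nu^*(u,\tau)$ and $\bar\Lambda^*(m,\tau)$ are both at least $\sup_b\{b\tau-\Lambda(0,b)\}$, which is infinite for $\tau\notin\mathbb R_+$ (let $b\to-\infty$). Likewise $\bar\Lambda^*(m,\tau)=\infty$ for $m<0$.

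We also use four classical facts about entropy; see [DE] for the first three.

**(E1)** If $\beta,\beta'$ are equivalent and $\log\frac{d\beta'}{d\beta}\in L^1(\alpha)$, then $H(\alpha|\beta)=H(\alpha|\beta')+\int\log\frac{d\beta'}{d\beta}\,d\alpha$.

**(E2)** *Chain rule.* If $\pi(dy,dw)=\nu(dy)\pi_y(dw)$, then
$$
H(\pi|\alpha\otimes\beta)=H(\nu|\alpha)+H(\pi|\nu\otimes\beta),\qquad H(\pi|\nu\otimes\beta)=\int H(\pi_y|\beta)\,\nu(dy).
$$

**(E3)** *Gibbs' principle.* If $g$ is bounded on $B$ and $\mu(B)>0$, then the maximum of $\int g\,d\eta-H(\eta|\mu)$ over laws $\eta$ on $B$ is $\log\int_Be^g\,d\mu$. It is attained at $\eta\propto\mathbf 1_Be^g\mu$.

**(E4)** *Change of measure.* If $h=H(\alpha|\beta)<\infty$ and $\alpha^n(E_n)\to1$, then $\liminf\frac1n\log\beta^n(E_n)\ge-h$.

To see (E4), let $G_n=\{d\alpha^n/d\beta^n\le e^{n(h+\varepsilon)}\}$. Then $\alpha^n(G_n)\to1$ by the law of large numbers, and $\beta^n(E_n)\ge e^{-n(h+\varepsilon)}\alpha^n(E_n\cap G_n)$.

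**Polar decomposition.** Write a matrix $z\in\mathbb R^{n\times k}$ of rank $k$ as
$$
z=\hat zS,\qquad S=(z^\top z/n)^{1/2},\qquad \hat z\in\sqrt n\,\mathbb V_{n,k}.
$$
Let $\gamma_\sigma=N(0,\sigma^2I)$. For every $\sigma>0$,
$$
\text{under }\gamma_\sigma^n,\quad \hat z\text{ has the law of }\sqrt nA_n\text{ and is independent of }S. \tag{5}
$$
Indeed, multiply $z$ on the left by an independent Haar orthogonal matrix $Q$. This changes neither $S$ nor the law of $z$. It replaces $\hat z$ by $Q\hat z$, which is uniformly distributed given $z$.

Let $d$ be the bounded Lipschitz metric, which metrizes weak convergence, and let $\|\cdot\|$ be the Frobenius norm. By Cauchy–Schwarz and $\hat z^\top\hat z=nI$,
$$
d(L(z),L(\hat z))\le\frac1n\sum_i|z_i-\hat z_i|\le n^{-1/2}\|\hat z(S-I)\|=\|S-I\|. \tag{6}
$$

Finally, $K$ is convex, and it is weakly compact by Prokhorov's theorem and Fatou's lemma.

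## 4. Proof of Theorem 1

For $q<2$ the function $|y|^q$ is uniformly integrable over $K$, so the weak and $q$-Wasserstein topologies agree on $K$. Since $L_n\in K$, it suffices to prove the LDP in the compact space $(K,d)$.

**The rate function.** We have $\log\frac{d\gamma}{d\gamma_\sigma}(y)=k\log\sigma-\frac12(1-\sigma^{-2})|y|^2$. So (E1) gives, for $\nu\in K$,
$$
H(\nu|\gamma_\sigma)-H(\gamma|\gamma_\sigma)=\mathbb H(\nu)-\frac{\operatorname{tr}D_\nu}{2\sigma^2},\qquad\text{where } 0\le\operatorname{tr}D_\nu\le k. \tag{7}
$$
Thus on $K$ the function $\mathbb H$ is the supremum over $\sigma$ of the lower semicontinuous left-hand sides. Hence it is a good rate function. It is strictly convex because on $K$ it differs from $H(\cdot|\gamma)$ by an affine function.

**Upper bound.** Let $F\subset K$ be closed, and let $F^\delta$ be its closed $\delta$-neighbourhood among all laws on $\mathbb R^k$. By (5) and (6),
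$$
\mathbb P(L_n\in F)\cdot\gamma_\sigma^n(\|S-I\|\le\delta)\le\gamma_\sigma^n(L(z)\in F^\delta).
$$
The event $\{\|S-I\|\le\delta\}$ has $\gamma^n$-probability tending to $1$. Applying (E4) to this event and Sanov's bound to the right-hand side gives
$$
\limsup_n\frac1n\log\mathbb P(L_n\in F)\le H(\gamma|\gamma_\sigma)-\inf_{F^\delta}H(\cdot|\gamma_\sigma).
$$
As $\delta\downarrow0$, the infimum tends to the infimum over $F$, because the level sets are compact. By (7), the resulting bound is at most $-\inf_F\mathbb H+k/(2\sigma^2)$. Let $\sigma\to\infty$.

**Lower bound.** Let $O\subset K$ be relatively open, and let $\nu\in O$ with $\mathbb H(\nu)<\infty$. We restore the missing second moments by mixing in a wide Gaussian:
$$
\nu_\varepsilon=(1-\varepsilon)\nu+\varepsilon N(0,I+M),\qquad M=\tfrac{1-\varepsilon}{\varepsilon}D_\nu .
$$
Then $\nu_\varepsilon$ is isotropic, and it tends to $\nu$ in total variation as $\varepsilon\downarrow0$. Fix $\varepsilon\in(0,1)$ with $\nu_\varepsilon\in O$. Since
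$$
H(N(0,I+M)|\gamma)=\tfrac12\big(\operatorname{tr}M-\log\det(I+M)\big)\le\tfrac12\operatorname{tr}M,
$$
convexity gives $H(\nu_\varepsilon|\gamma)\le(1-\varepsilon)\mathbb H(\nu)$.

Under $\nu_\varepsilon^n$, the law of large numbers gives $L(z)\to\nu_\varepsilon$ and $S\to I$ in probability. By (6), $\nu_\varepsilon^n(L(\hat z)\in O)\to1$. Now (5) and (E4) give
$$
\liminf_n\frac1n\log\mathbb P(L_n\in O)=\liminf_n\frac1n\log\gamma^n(L(\hat z)\in O)\ge-H(\nu_\varepsilon|\gamma)\ge-\mathbb H(\nu).\qquad\square
$$

## 5. Proof of Theorem 2

**(a)** Put $\nu_n=L(\sqrt n\,v_n)$. The limit $\nu$ lies in $K$, since $K$ is weakly closed. Let
$$
R_n=\Big(n^{-1/2}v_n^\top\xi^{(n)},\ \frac1n\sum_ir(\xi_i)\Big).
$$
By independence, $\frac1n\log\mathbb Ee^{n\langle\theta,R_n\rangle}=\Psi_{\nu_n}(\theta)$ for $\theta=(t,b)$.

If $b\ge T$, both $\Psi_{\nu_n}(\theta)$ and $\Psi_\nu(\theta)$ are infinite. If $b<T$, convexity gives $\Lambda(s,b)\ge2\Lambda(0,b)-\Lambda(-s,b)$, so the continuous function $\Lambda(\cdot,b)$ is $O(1+|s|^q)$ in absolute value. Hence $\Psi_{\nu_n}\to\Psi_\nu$ everywhere. The domain of $\Psi_\nu$ is the open set $\mathbb R^k\times(-\infty,T)$, which contains $0$.

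The other hypotheses of the Gärtner–Ellis theorem, which [KR] assumes, are automatic:

* $\Psi_\nu$ is lower semicontinuous by Fatou's lemma and (2).
* The integrand is smooth and convex in $\theta$ on the domain, so its difference quotients are monotone, and dominated convergence shows that $\Psi_\nu$ has partial derivatives. Being convex, $\Psi_\nu$ is differentiable.
* As the domain is open, lower semicontinuity forces $\Psi_\nu\to\infty$ at its boundary. Then $|\nabla\Psi_\nu|\to\infty$ there, because $\Psi_\nu(\theta)\le\langle\nabla\Psi_\nu(\theta),\theta\rangle$.

So $R_n$ satisfies the LDP with good rate function $\Psi_\nu^*$. Contract by $(u,\tau)\mapsto\rho(\tau)u$.

**(b)** Take matrices $S_n$, independent of $(A_n)_n$, with $S_n$ distributed as $S$ under $\gamma^n$. By (5), $Z_n=\sqrt nA_nS_n$ has law $\gamma^n$. For every continuous $f$ of polynomial growth,
$$
\mathbb E\Big(\int f\,dL(Z_n)-\int f\,d\gamma\Big)^4=O(n^{-2}).
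$$
This is summable, so $\int f\,dL(Z_n)\to\int f\,d\gamma$ almost surely, however the $Z_n$ depend on one another.

Apply this to a countable convergence-determining family of bounded continuous functions, to the entries of $yy^\top$, and to $|y|^{2q}$. Almost surely, $L(Z_n)\to\gamma$ weakly and $S_n\to I$, so $L_n\to\gamma$ weakly by (6). Moreover,
$$
\int|y|^{2q}\,dL_n\le\|S_n^{-1}\|^{2q}\int|y|^{2q}\,dL(Z_n)
$$
stays bounded. Hence $L_n\to\gamma$ in $\mathcal P_q$.

**(c)** The variable $U^{1/n}$ has density $n\lambda^{n-1}$ on $(0,1]$, so it satisfies the LDP with good rate function $-\log\lambda$. The scaled projection therefore has the good rate function
$$
x\mapsto\inf_{0<\lambda\le1}\{J^{\rm qu}_\nu(x/\lambda)-\log\lambda\}.
$$
The function $\Psi_\nu^*(\cdot,\tau)$ is even and convex, so $\Psi_\nu^*(\lambda u,\tau)\le\Psi_\nu^*(u,\tau)$. Hence $J^{\rm qu}_\nu(x)\le J^{\rm qu}_\nu(x/\lambda)$, and the infimum is attained at $\lambda=1$. $\square$

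## 6. Proof of Theorem 3

### The annealed LDP

This argument is known [BGLR, KLR] and is included for completeness. By rotation invariance, conditionally on $\xi^{(n)}$, the vector $A_n^\top\xi^{(n)}$ has the law of $|\xi^{(n)}|\Theta_n$. Here $\Theta_n$ consists of the first $k$ coordinates of an independent uniform point on the unit sphere of $\mathbb R^n$.

On the open unit ball, $\Theta_n$ has density $c_ne^{-(n-k-2)\ell(a)}$. Since $\ell$ is continuous there with minimum $0$, we have $c_n=e^{o(n)}$, and $\Theta_n$ satisfies the LDP with good rate function $\ell$. By Cramér's theorem, $\frac1n\sum_i(\xi_i^2,r(\xi_i))$ satisfies the LDP with good rate function $\bar\Lambda^*$. Independence and contraction give the LDP with good rate function (3). In particular, $J^{\rm an}$ is lower semicontinuous.

### Two lemmas

Let $B_N=\{w\in\mathbb R:|w|+r(w)\le N\}$. Call a law on $\mathbb R$ *tame* if it is carried by some $B_N$. For $\nu\in K$, let $\Pi_\nu$ be the convex set of laws $\pi$ of pairs $(Y,W)$ such that $Y\sim\nu$ and $W$ has a tame law.

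The first lemma is the classical entropy form of a Cramér transform.

**Lemma 4.** *Let $\nu\in K$ and $f(y,w)=(wy,r(w))$.*

*(a) For every $\pi\in\Pi_\nu$, we have $\Psi_\nu^*(\int f\,d\pi)\le H(\pi|\nu\otimes\mu)$.*

*(b) If $\Psi_\nu^*(z)<\infty$, there are $\pi_j\in\Pi_\nu$ with $\int f\,d\pi_j\to z$ and $H(\pi_j|\nu\otimes\mu)\to\Psi_\nu^*(z)$.*

*The same statements hold for $\bar\Lambda^*$, with tame laws $\eta$, the entropy $H(\eta|\mu)$, and $f(w)=(w^2,r(w))$.*

*Proof.* The function
$$
\mathcal E(z)=\inf\Big\{H(\pi|\nu\otimes\mu):\pi\in\Pi_\nu,\ \int f\,d\pi=z\Big\}
$$
is convex and nonnegative. On $\mathbb R^k\times B_N$ we have $|f|\le N(1+|y|)$. So (E2), (E3) applied for each $y$, and monotone convergence give
$$
\mathcal E^*(\theta)=\sup_{\pi\in\Pi_\nu}\Big\{\int\langle\theta,f\rangle\,d\pi-H(\pi|\nu\otimes\mu)\Big\}
=\sup_N\int\log\Big(\int_{B_N}e^{\langle\theta,f(y,w)\rangle}\mu(dw)\Big)\nu(dy)=\Psi_\nu(\theta).
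$$
By Fenchel–Moreau, $\Psi_\nu^*$ is the lower semicontinuous envelope of $\mathcal E$, which gives (a) and (b). For $\bar\Lambda^*$, omit the variable $y$. $\square$

The second lemma is the main step. It is a form of the maximum-entropy property of the Gaussian, used as in Shannon's computation of the Gaussian rate-distortion function [CT, Chapter 10].

**Lemma 5.** *Let $\nu\in K$ and $(Y,W)\sim\pi\in\Pi_\nu$. Let $\eta$ be the law of $W$ and $m=\mathbb EW^2$. Write $\mathbb E[WY]=\sqrt m\,a$, with $a=0$ if $m=0$. Then*
$$
H(\pi|\nu\otimes\mu)+\mathbb H(\nu)\ge H(\eta|\mu)+\ell(a).
$$
*Conversely, every tame $\eta$ with $m>0$ and every $a$ with $|a|<1$ arise in this way from an isotropic $\nu$ and a $\pi\in\Pi_\nu$ for which equality holds.*

*Proof.* Apply the chain rule to $H(\pi|\gamma\otimes\mu)$ in both orders:
$$
H(\nu|\gamma)+H(\pi|\nu\otimes\mu)=H(\eta|\mu)+H(\pi|\gamma\otimes\eta). \tag{8}
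$$
So it suffices to show that $H(\pi|\gamma\otimes\eta)+\frac12\operatorname{tr}D_\nu\ge\ell(a)$. This is trivial if $m=0$. Otherwise, regress $Y$ on $W$: put
$$
R=Y-aW/\sqrt m,\qquad\Sigma=I-aa^\top,\qquad\text{so that}\qquad\mathbb E[RR^\top]=\Sigma-D_\nu .
$$
In particular $\Sigma\succeq0$, so $|a|\le1$.

If $|a|=1$, then $\mathbb E\langle a,R\rangle^2\le a^\top\Sigma a=0$. Thus $\pi$ is carried by the set $\{\langle a,y\rangle=w/\sqrt m\}$, which is $\gamma\otimes\eta$-null, and $H(\pi|\gamma\otimes\eta)=\infty$.

If $|a|<1$, let $\pi'$ be the law under which $W\sim\eta$ and, given $W$, $Y\sim N(aW/\sqrt m,\Sigma)$. Since $\det\Sigma=1-|a|^2$,
$$
\log\frac{d\pi'}{d(\gamma\otimes\eta)}(Y,W)=\ell(a)+\tfrac12|Y|^2-\tfrac12R^\top\Sigma^{-1}R .
$$
Under $\pi$ we have $\mathbb E|Y|^2=k-\operatorname{tr}D_\nu$ and $\mathbb E[R^\top\Sigma^{-1}R]=k-\operatorname{tr}(\Sigma^{-1}D_\nu)$. So (E1) gives
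$$
H(\pi|\gamma\otimes\eta)+\tfrac12\operatorname{tr}D_\nu=\ell(a)+H(\pi|\pi')+\tfrac12\operatorname{tr}(\Sigma^{-1}D_\nu). \tag{9}
$$
The last two terms are nonnegative, which proves the inequality.

For the converse, take $\pi=\pi'$. Then $\mathbb E[WY]=\sqrt m\,a$ and $\mathbb E[YY^\top]=aa^\top+\Sigma=I$. So $\nu$ is isotropic and the last two terms of (9) vanish. $\square$

### Proof of (4)

**The inequality $\le$.** Fix $\nu\in K$. Let $\pi\in\Pi_\nu$ and $(u,\tau)=\mathbb E(WY,r(W))$. In the notation of Lemma 5, the definition (3), Lemma 4(a) for $\bar\Lambda^*$, and Lemma 5 give in turn
$$
J^{\rm an}(\rho(\tau)u)\le\bar\Lambda^*(m,\tau)+\ell(a)\le H(\eta|\mu)+\ell(a)\le H(\pi|\nu\otimes\mu)+\mathbb H(\nu).
$$
The left-hand side is lower semicontinuous in $(u,\tau)\in\mathbb R^k\times\mathbb R_+$. By Lemma 4(b), therefore,
$$
J^{\rm an}(\rho(\tau)u)\le\Psi_\nu^*(u,\tau)+\mathbb H(\nu)\qquad\text{for all }(u,\tau)\in\mathbb R^k\times\mathbb R_+.
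$$
Taking the infimum over $\rho(\tau)u=x$ gives $J^{\rm an}(x)\le J^{\rm qu}_\nu(x)+\mathbb H(\nu)$.

**The inequality $\ge$, with isotropic $\nu$.** If $x=0$, take $\nu=\gamma$. Integrating (2) gives $\Psi_\gamma(t,b)\ge b\,\mathbb Er(\xi_1)$. Hence $\Psi_\gamma^*(0,\mathbb Er(\xi_1))=0$, and $J^{\rm qu}_\gamma(0)+\mathbb H(\gamma)=0$.

If $x\ne0$, take any $(m,\tau,a)$ of finite cost in (3); if there is none, there is nothing to prove. Then $m>0$, $\rho(\tau)>0$ and $|a|<1$. By Lemma 4(b) there are tame laws $\eta_j$ with
$$
(m_j,\tau_j):=\int(w^2,r(w))\,\eta_j(dw)\to(m,\tau),\qquad H(\eta_j|\mu)\to\bar\Lambda^*(m,\tau).
$$
For large $j$ put $a_j=x/(\rho(\tau_j)\sqrt{m_j})$. Then $a_j\to a$, so eventually $|a_j|<1$. Let $\nu_j$ and $\pi_j$ be given by the converse part of Lemma 5 for $(\eta_j,a_j)$.

Under $\pi_j$ we have $\mathbb E(WY,r(W))=(\sqrt{m_j}\,a_j,\tau_j)$, and $\rho(\tau_j)\sqrt{m_j}\,a_j=x$. So Lemma 4(a) gives
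$$
J^{\rm qu}_{\nu_j}(x)+\mathbb H(\nu_j)\le H(\pi_j|\nu_j\otimes\mu)+\mathbb H(\nu_j)=H(\eta_j|\mu)+\ell(a_j)\longrightarrow\bar\Lambda^*(m,\tau)+\ell(a).
$$
Each $\nu_j$ is isotropic. Taking the infimum over $(m,\tau,a)$ completes the proof. $\square$
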